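\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\arb}{arb}
\DeclareMathOperator{\peel}{peel}
\DeclareMathOperator{\rk}{rk}

\title{Memory capacity of two-layer neural networks: data in arbitrary position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an absolute constant factor, how many neurons a two-layer network needs in order to fit every labeling of a given set of $n \ge (d+1)\log_2(d+1)$ points in $\R^d$, with no assumption on the position of the points. The answer is the least number of affinely independent sets needed to cover them. For smaller $n$ the same holds with an additive error of $O(\log (d+1))$. We also show that, at every width, the maximum rank of the network's Jacobian is within a constant factor of the rank of a matroid union. The results apply to ReLU and to the usual smooth activation functions. The proofs combine principal partitions of matroids with Sylvester--Gallai theorems.
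\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma:\R\rightarrow\R$ be a function, called the \emph{activation function}.
A \emph{two-layer network of width $m$} is a function on $\R^d$ of the form
\[
    x \mapsto \sum_{j=1}^m c_j\,\sigma(\theta_j(x)),
\]
where the $c_j$ are real numbers and the $\theta_j$ are affine functions. Each summand is a \emph{neuron}.
The most common activation function is \emph{ReLU}, $\sigma(z) = \max(z,0)$.
Given a finite set $X\subset \R^d$, we let $W_\sigma(X)$ denote the least $m$ such that every function $X\rightarrow\R$ is the restriction of a network of width $m$.
Determining $W_\sigma(X)$ is the \emph{memory capacity} problem for two-layer networks.

The problem is well understood when $X$ is in \emph{general position}, i.e.~when no hyperplane contains more than $d$ of its points.
Write $n = |X|$.
Baum~\cite{baum} showed in 1988 that about $n/d$ threshold neurons can then fit any binary labeling, and Bubeck, Eldan, Lee, and Mikulincer adapted his construction to real labels.

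\begin{thm}[\cite{belm}]\label{thm:generalPosition}
    If $X\subset\R^d$ is a set of $n$ points in general position and $\sigma$ is ReLU, then $W_\sigma(X)\le 4\lceil n/d\rceil$.
\end{thm}

A parameter count shows that this is optimal up to a constant factor.
For generic data and analytic activation functions, Madden and Thrampoulidis~\cite{mt} obtained a bound of about $2n/d$ by computing the rank of the Jacobian of the network.

Many natural data sets are far from general position. Bit strings, quantized measurements, sparse vectors, and encodings of categorical variables all lie in large numbers on common hyperplanes.
For arbitrary $X$, it is known that $n$ ReLU neurons suffice~\cite{zhang}, and collinear points show that this is the right order in the worst case.
Particular configurations have been studied individually. For example, Cueto, Morton, and Sturmfels~\cite{cms} use error-correcting codes to bound the Jacobian rank of a sum of ReLU neurons on the Boolean cube.
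To our knowledge, it has not been known which feature of a general data set decides where $W_\sigma(X)$ lies between $n/d$ and $n$.

\begin{defn}\label{defn:arboricity}
    The \emph{arboricity} of a finite set $X\subset \R^d$, denoted $\arb(X)$, is the least number of affinely independent sets whose union is $X$.
\end{defn}

Our main result, Theorem~\ref{thm:main}, says that if $k = \arb(X)$, then
\[
    k/2 \;\le\; W_\sigma(X) \;\le\; C\min\{k^2,\ k+\log_2(d+1)\}
\]
for an absolute constant $C$.
This holds for every $X$ and for a class of activation functions that includes ReLU, softplus, GELU, $\tanh$, and the logistic function.
Since $k \ge n/(d+1)$, it determines $W_\sigma(X)$ up to a constant factor whenever $n\ge (d+1)\log_2(d+1)$.
The arboricity can be computed in polynomial time by Edmonds' matroid partition algorithm~\cite{edmonds}.
We do not determine $W_\sigma(X)$ exactly, our constant $C$ is large, and we do not know whether the logarithmic term is needed.

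Here is the idea of the proof.
The column space of the Jacobian of a network is a sum of subspaces, one for each neuron, and each of these is a coordinatewise rescaling of the space of affine functions on $X$.
If the rescalings could be chosen freely, the dimension of the sum would be the rank of a matroid union.
They cannot, because all the scalars belonging to one neuron are determined by a single affine function.
Baum's construction gets around this by passing a hyperplane through $d$ data points and no others.
We replace these hyperplanes by \emph{elementary} sets, which are affinely independent sets whose affine hull contains no other remaining data point.
Sylvester--Gallai theorems guarantee that large elementary sets exist.
Removing them greedily costs an extra logarithmic \emph{factor}, since the greedy choice can neglect dense parts of $X$ of small dimension.
The main work is to construct one elementary set that makes progress at all densities simultaneously.

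The paper is organized as follows.
Section~\ref{section:preliminaries} collects background on Jacobians, matroids, and Sylvester--Gallai theorems.
Section~\ref{section:rank} shows that a neuron can be assigned to each elementary set, and deduces that the Jacobian rank is always within a constant factor of the matroid union rank.
Section~\ref{section:main} states the main theorem, gives examples, and proves it.

\section{Jacobians, matroids, and Sylvester--Gallai theorems}\label{section:preliminaries}

We use standard matroid terminology, as in~\cite{oxley}. For a set $B$ and an element $v$, we write $B+v$ for $B\cup\{v\}$.

\subsection{The Jacobian of a network}

\begin{defn}
    A function $\sigma:\R\rightarrow\R$ is \emph{admissible} if it is Lipschitz and not affine, it is continuously differentiable outside a finite set $E_\sigma$, and $\sigma'$ has limits at $+\infty$ and $-\infty$.
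\end{defn}

All the activation functions named in the introduction, other than the threshold function, are admissible. From now on we fix an admissible $\sigma$ and a nonempty finite set $X\subset\R^d$.
An affine function $\theta$ is \emph{regular} if $\theta(X)\cap E_\sigma=\emptyset$. For regular $\theta$, define
\[
    V_\theta := \left\{\big(\ell(x)\,\sigma'(\theta(x))\big)_{x\in X} : \ell \textnormal{ is an affine function on } \R^d\right\}\subseteq \R^X.
\]
If all the $c_j$ are nonzero, then $V_{\theta_1}+\dots+V_{\theta_m}$ is the column space of the Jacobian of the network's values on $X$ with respect to $\theta_1,\dots,\theta_m$.
We let $\rk_m(X)$ denote the maximum dimension of such a sum over all regular $\theta_1,\dots,\theta_m$.
The following observation is standard (see e.g.~\cite{mt}).

\begin{prop}\label{prop:rankToWidth}
    If $\rk_m(X) = |X|$, then $W_\sigma(X)\le 2m$.
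\end{prop}
\begin{proof}
    The map $(\theta_1,\dots,\theta_m)\mapsto \big(\sum_j\sigma(\theta_j(x))\big)_{x\in X}$ is a submersion near some point, so its image contains a nonempty open set.
    Differences of two points of the image therefore fill a neighborhood of the origin, and scaling the coefficients $c_j$ gives all of $\R^X$.
\end{proof}

\subsection{The matroid of a point set}
We identify $x\in\R^d$ with the vector $(x,1)\in\R^{d+1}$.
For a finite set of points $W$, we write $r(W)$ for the dimension of $\spn W$, which is one more than the dimension of its affine hull.
When we work inside a finite set $Y$, the \emph{closure} of $W\subseteq Y$ is $\cl(W) = Y\cap \spn W$, and $W$ is a \emph{flat} if $\cl(W) = W$.
Rank and arboricity are defined in the same way for finite subsets of a real projective space.

\begin{thm}[\cite{edmonds}, {\cite[Chapter 11]{oxley}}]\label{thm:union}
    The largest size of a union of $m$ independent subsets of $X$ is
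    \[
        U_m(X) := \min_{W\subseteq X}\big(|X\setminus W| + m\,r(W)\big).
    \]
    In particular, $\arb(X)\le k$ if and only if $|W|\le k\,r(W)$ for all $W\subseteq X$.
\end{thm}

\subsection{Principal partitions}\label{subsection:principal}
The material in this subsection is classical; see the survey~\cite{fujishige}.
Let $Y$ be a finite point set with $\arb(Y)\le k$.
For each integer $t\ge 0$, define
\[
    f_t(W) := |W| - t\,r(W) \qquad\textnormal{and}\qquad g_t(Y) := \max_{W\subseteq Y}f_t(W).
\]
Since $f_t$ is supermodular, its maximizers over any interval of subsets are closed under union and intersection.
For $t\ge 1$, let $Z_t$ be the largest maximizer of $f_t$ among the subsets of $Y$, and set
\[
    L_t := Z_t\setminus Z_{t+1}\qquad\textnormal{and}\qquad \rho_t := r(Z_t)-r(Z_{t+1}).
\]

\begin{lemma}\label{lemma:principal}
    The sets $Z_t$ are flats, and $Y = Z_1\supseteq Z_2\supseteq\dots\supseteq Z_{k+1}=\emptyset$. Moreover, for $t \ge 1$,
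    \begin{enumerate}[(a)]
        \item\label{item:above} $|W\setminus Z_{t+1}| < (t+1)\big(r(W)-r(Z_{t+1})\big)$ whenever $Z_{t+1}\subsetneq W\subseteq Y$,
        \item\label{item:below} $|Z_t\setminus W|\ge t\big(r(Z_t)-r(W)\big)$ whenever $W\subseteq Z_t$, and
        \item\label{item:size} $t\rho_t\le |L_t|\le (t+1)\rho_t$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Adding a point of $\cl(W)\setminus W$ to $W$ increases $f_t$, so $Z_t$ is a flat.
    We have $Z_1=Y$ because $f_1$ is monotone, and $Z_{k+1}=\emptyset$ because $f_{k+1}$ is negative on nonempty sets.
    By supermodularity and the identity $f_t = f_{t+1}+r$,
    \begin{align*}
        f_t(Z_t\cup Z_{t+1})-f_t(Z_t) &\ge f_t(Z_{t+1})-f_t(Z_t\cap Z_{t+1})\\
        &\ge f_{t+1}(Z_{t+1})-f_{t+1}(Z_t\cap Z_{t+1})\ge 0,
    \end{align*}
    so $Z_{t+1}\subseteq Z_t$.
    Items \ref{item:above} and \ref{item:below} restate the inequalities $f_{t+1}(W)<f_{t+1}(Z_{t+1})$ and $f_t(W)\le f_t(Z_t)$.
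    Item \ref{item:size} follows by taking $W=Z_t$ in \ref{item:above} and $W=Z_{t+1}$ in \ref{item:below}.
\end{proof}

\subsection{Sylvester--Gallai theorems}

\begin{defn}
    A subset $B$ of a finite point set $Y$ is \emph{elementary in $Y$} if it is independent and $Y\cap\spn B = B$.
\end{defn}

We need two generalizations of the Sylvester--Gallai theorem. The first is due to Hansen.

\begin{thm}[\cite{hansen}]\label{thm:hansen}
    If $Y\subset\R^d$ is finite and $r(Y)\ge 2$, then there are a flat $F$ of rank $r(Y)-2$ and a point $v\in Y\setminus F$ such that $F+v$ is a flat.
\end{thm}

The following consequence goes back to Bonnice and Edelstein~\cite{be}.

\begin{lemma}\label{lemma:halfRank}
    Every finite $Y\subset\R^d$ has an elementary subset with at least $r(Y)/2$ points.
\end{lemma}
\begin{proof}
    This is clear if $r(Y)\le 1$. Otherwise take $F$ and $v$ as in Theorem~\ref{thm:hansen}. By induction, $F$ has an elementary subset $B$ with $|B|\ge r(Y)/2-1$.
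    A point of $Y\cap\spn(B+v)$ other than $v$ lies in $F$, and hence in $\spn B$ since $v\notin\spn F$. So $B+v$ is elementary in $Y$.
\end{proof}

Given a finite point set $Q$, call a pair of distinct points of $Q$ \emph{special} if their line contains a third point of $Q$.
The second theorem, due to Dvir, Saraf, and Wigderson, sharpens a result of Barak, Dvir, Wigderson, and Yehudayoff~\cite{bdwy}.

\begin{thm}[\cite{dsw}]\label{thm:dsw}
    Let $Q$ be a nonempty finite subset of a real affine space. If every point of $Q$ belongs to at least $e\ge1$ special pairs, then the affine hull of $Q$ has dimension at most $12|Q|/e$.
\end{thm}

\begin{lemma}\label{lemma:specialPairs}
    If $Q$ is a finite subset of a real projective space and $\arb(Q)\le\kappa$, then $Q$ has at most $72\kappa|Q|$ ordered special pairs.
\end{lemma}
\begin{proof}
    We may assume that $Q$ is nonempty and lies in an affine chart. Let $v$ be a point in the smallest number $e$ of unordered special pairs.
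    If $e\ge1$, then $r(Q)\ge2$, and Theorem~\ref{thm:dsw} gives
    \[
        e\le \frac{12|Q|}{r(Q)-1}\le \frac{24|Q|}{r(Q)}\le 24\kappa.
    \]
    Deleting $v$ destroys these $e$ pairs, together with one more pair for each three-point line through $v$. There are at most $e/2$ such lines.
    So at most $36\kappa$ unordered special pairs are lost, and the lemma follows by induction on $|Q|$.
\end{proof}

\section{The Jacobian rank on an arbitrary data set}\label{section:rank}

A \emph{peeling} of $X$ is a sequence $B_1,\dots,B_m$ such that each $B_j$ is elementary in
\[
    Y_j := X\setminus(B_1\cup\dots\cup B_{j-1}).
\]
We let $\peel(X)$ denote the least length of a peeling whose union is $X$.
The following theorem converts peelings into networks.

\begin{thm}\label{thm:peelingToRank}
    If $B_1,\dots,B_m$ is a peeling of $X$, then $\rk_m(X)\ge|B_1|+\dots+|B_m|$. Consequently, $W_\sigma(X)\le2\peel(X)$.
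\end{thm}

We postpone its proof in order to show how it estimates the Jacobian rank at every width.

\begin{thm}\label{thm:rank}
    For every finite $X\subset\R^d$ and every $m\ge1$,
    \[
        (1-e^{-1/2})\,U_m(X)\le\rk_m(X)\le U_m(X).
    \]
\end{thm}
\begin{proof}
    For $W\subseteq X$, the projection of each $V_\theta$ to $\R^W$ has dimension at most $r(W)$. This gives the upper bound.
    For the lower bound, use Lemma~\ref{lemma:halfRank} to build a peeling with $|B_j|\ge r(Y_j)/2$, and set $s_j = |B_1|+\dots+|B_j|$.
    Taking $W=Y_j$ in the definition of $U_m(X)$ gives $U_m(X)-s_{j-1}\le m\,r(Y_j)\le 2m|B_j|$. Hence
    \[
        U_m(X)-s_j\le\Big(1-\frac1{2m}\Big)\big(U_m(X)-s_{j-1}\big),
    \]
    and so $U_m(X)-s_m\le e^{-1/2}U_m(X)$. Now apply Theorem~\ref{thm:peelingToRank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peelingToRank}]
    Since $\sigma$ is continuous and not affine, there are $z_0,z_1\notin E_\sigma$ with $\sigma'(z_0)\neq\sigma'(z_1)$.
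    We choose regular functions $\theta_m,\theta_{m-1},\dots,\theta_1$, in this order, so that $V_{\theta_j}+\dots+V_{\theta_m}$ projects onto $\R^{B_j\cup\dots\cup B_m}$.

    Suppose that $\theta_{j+1},\dots,\theta_m$ have been chosen, and let $B' = B_{j+1}\cup\dots\cup B_m$.
    Fix $|B'|$ vectors in $V_{\theta_{j+1}}+\dots+V_{\theta_m}$ whose restrictions to $B'$ form an invertible matrix $R$, and let $P$ be the matrix of their restrictions to $B_j$.
    As $B_j$ is elementary in $Y_j$, some affine function $\theta$ vanishes on $B_j$ and at no other point of $Y_j$.
    As $B_j$ is independent, there are affine functions $\ell_b$, for $b\in B_j$, with $\ell_b(b)=1$ and $\ell_b = 0$ on $B_j\setminus\{b\}$.
    For $s\in\{z_0,z_1\}^{B_j}$ and large $T$, put
    \[
        \theta_{s,T} := T\theta+\sum_{b\in B_j}s_b\ell_b.
    \]
    Consider the square matrix with rows indexed by $B_j\cup B'$ whose columns are the functions $\ell_b\cdot\sigma'(\theta_{s,T})$, followed by the vectors fixed above.
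    As $T\rightarrow\infty$, it converges to
    \[
        \begin{pmatrix}
            {\rm diag}(\sigma'(s_b)) & P\\
            N & R
        \end{pmatrix},
    \]
    where $N_{x,b}$ is $\ell_b(x)$ times the limit of $\sigma'$ at $+\infty$ or $-\infty$, according to the sign of $\theta(x)$.
    In particular, $N$ does not depend on $s$.
    The determinant of the limit is a multilinear polynomial in the numbers $\sigma'(s_b)$, and the coefficient of their product is $\det R\neq0$.
    A nonzero multilinear polynomial cannot vanish on a product of two-element sets, so the determinant is nonzero for some $s$.
    It remains nonzero for large finite $T$.
    Adding a suitable small constant to $\theta_{s,T}$ makes it regular and keeps the determinant nonzero, and we take the result to be $\theta_j$.

    This proves the first assertion. The second follows from Proposition~\ref{prop:rankToWidth}.
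\end{proof}

We close this section with a bound on $\peel(X)$ that does not involve the dimension.

\begin{prop}\label{prop:quadratic}
    If $\arb(X)=k$, then $\peel(X)\le k(2k-1)$.
\end{prop}
\begin{proof}
    It suffices to partition an arbitrary independent set $I\subseteq X$ into $2k-1$ sets that are elementary in $X$.
    For $x\in\cl(I)\setminus I$, let $C_x$ be the minimal subset of $I$ whose span contains $x$. Since the points of $X$ are distinct, $|C_x|\ge2$.
    If $W\subseteq\cl(I)\setminus I$ and $C=\bigcup_{x\in W}C_x$, then $W\cup C$ has rank $|C|$, so $|W|\le(k-1)|C|$.
    By Hall's theorem, we can choose $b_x\in C_x$ for each $x$ so that no point is chosen more than $k-1$ times.
    For each $x$, draw an arc from $b_x$ to another point of $C_x$.
    The resulting graph on $I$ has all out-degrees at most $k-1$. So each of its subgraphs has a vertex of degree at most $2k-2$, and it has a proper coloring with $2k-1$ colors.
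    No color class contains any $C_x$, so each color class is elementary in $X$.
\end{proof}

\section{Width and arboricity}\label{section:main}

In this section we prove our main theorem. After stating it and giving some examples, we reduce it to the construction of a single elementary set that decreases a certain potential by a constant factor. We then construct this set by a random process.

\subsection{The main theorem}

\begin{thm}[Main theorem]\label{thm:main}
    Let $\sigma$ be admissible, let $X\subset\R^d$ be finite and nonempty, and let $k=\arb(X)$. Then
    \[
        \frac k2\le W_\sigma(X)\le 2\peel(X)\le 2\min\big\{k(2k-1),\ 20000\,(k+\log_2r(X))\big\}.
    \]
    When $\sigma$ is ReLU, the lower bound can be replaced by $k$.
\end{thm}

\begin{ex}
    Let $G$ be a bipartite graph and let $X$ consist of the vectors $e_u+e_v\in\R^{V(G)}$, one for each edge $uv$. This is the usual encoding of a data set with two categorical features.
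    The matroid of $X$ is the graphic matroid of $G$, so $k$ is the arboricity of $G$ in the graph-theoretic sense.
    If $G$ is planar, for instance, then $30$ neurons suffice no matter how large $G$ is.
\end{ex}

\begin{ex}
    Let $X$ be any set of $n\ge 2$ points of $\{0,1\}^d$. Every $W\subseteq X$ satisfies $|W|\le2^{r(W)-1}$, so $k=O(n/\log n)$.
    Since $r(X)\le n$, Theorem~\ref{thm:main} gives $W_\sigma(X)=O(n/\log n)$. The full cube shows that this is the best possible bound in terms of $n$.
\end{ex}

The bound on $\peel(X)$ also frees Baum's theorem from its general position hypothesis.

\begin{cor}
    Every labeling $X\rightarrow\{\pm1\}$ is the sign of a two-layer network of width $O(\arb(X)+\log r(X))$ whose activation function is the threshold function $\mathbf{1}[z>0]$.
\end{cor}
\begin{proof}
    Take a peeling $B_1,\dots,B_m$ with union $X$ and $m=\peel(X)$, and split each $B_j$ into $B_j^+$ and $B_j^-$ according to the labels.
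    Both parts are elementary in $Y_j$, so there are affine functions $\theta_j^\pm$ whose zero sets in $Y_j$ are $B_j^\pm$.
    For small $\eta>0$, the function $h_j^\pm=\mathbf{1}[\theta_j^\pm>-\eta]-\mathbf{1}[\theta_j^\pm>\eta]$ takes values in $\{0,1\}$ and agrees on $Y_j$ with the indicator function of $B_j^\pm$.
    At a point of $B_j$, the first nonzero term of $\sum_i4^{-i}(h_i^+-h_i^-)$ is the $j$th. It has the correct sign and outweighs all later terms.
\end{proof}

\subsection{A potential function}
For a finite point set $Y$, define
\[
    \Phi(Y):=\sum_{s\ge0}2^s g_s(Y),
\]
with $g_s$ as in Section~\ref{subsection:principal}.
The sum is finite since $g_s(Y)=0$ for $s\ge\arb(Y)$, and $\Phi(Y)\ge g_0(Y)=|Y|$.
Exponential potentials of this kind are familiar from the multiplicative weights method~\cite{ahk}.

\begin{lemma}\label{lemma:potential}
    With the notation of Section~\ref{subsection:principal}, $\Phi(Y)\le4\sum_{t=1}^k2^t\rho_t$.
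\end{lemma}
\begin{proof}
    We have $g_0(Y)=|Y|$ and $g_s(Y)=f_s(Z_s)$ for $s\ge1$. So by Lemma~\ref{lemma:principal}\ref{item:size},
    \[
        g_s(Y)=\sum_{t\ge\max(s,1)}(|L_t|-s\rho_t)\le\sum_{t\ge\max(s,1)}(t+1-s)\rho_t.
    \]
    The lemma follows because $\sum_{s=0}^t2^s(t+1-s)\le2^t\sum_{i\ge0}(i+1)2^{-i}=4\cdot2^t$.
\end{proof}

\begin{prop}\label{prop:oneStep}
    Every finite point set $Y$ has an elementary subset $B$ such that
    \[
        \Phi(Y\setminus B)\le\Big(1-\frac1{9600}\Big)\Phi(Y).
    \]
\end{prop}

The next two subsections prove Proposition~\ref{prop:oneStep}.

\subsection{A random elementary set}
Fix $Y$ with $\arb(Y)\le k$, let $Z_t$, $L_t$, and $\rho_t$ be as in Section~\ref{subsection:principal}, and set $\varepsilon=1/600$.
We grow a set $B$, starting from the empty set, in \emph{stages} $t=k,k-1,\dots,1$.
During stage $t$ we only add points of $L_t$.
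At any moment of this stage, we write $A_t := B\cap L_t$ and make the following definitions:
\begin{itemize}
    \item a point $v\in Y\setminus B$ is \emph{free} if $B+v$ is elementary in $Y$;
    \item $D$ is the largest maximizer of $f_{2t+2}$ among the sets $W$ with $Z_{t+1}\cup A_t\subseteq W\subseteq Z_t$;
    \item $K$ is the smallest maximizer of $f_{t-1}$ among the subsets of $Y\setminus A_t$;
    \item a point of $L_t$ is \emph{available} if it is free and lies in $K\setminus D$.
\end{itemize}
Stage $t$ consists of $\rho_t$ \emph{trials}.
In a trial, with probability $1-\varepsilon$ we do nothing. Otherwise we pick a point of $L_t$ uniformly at random, and add it to $B$ if it is available.

By construction, $B$ is always elementary in $Y$, and $B\subseteq D$.
The set $D$ collects the points that have become too dense modulo $B$ for Lemma~\ref{lemma:specialPairs} to be useful.
The set $K$ collects the points whose removal would lower $g_{t-1}$.

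\begin{lemma}\label{lemma:D}
    Throughout stage $t$, the following hold:
    \begin{enumerate}[(a)]
        \item\label{item:Dflat} $D$ is a flat, and it never loses a point,
        \item\label{item:Dsize} $|D\setminus Z_{t+1}|\le(2t+2)|A_t|$, and
        \item\label{item:Dsparse} $|W|<(2t+2)\big(r(W\cup D)-r(D)\big)$ for every nonempty $W\subseteq Z_t\setminus D$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Write $f=f_{2t+2}$. Since $Z_t$ is a flat, $\cl(D)\subseteq Z_t$, and so $D=\cl(D)$ by maximality.
    If $D'$ is the value of $D$ at a later moment of the stage, then $f(D\cap D')\le f(D)$. Supermodularity gives $f(D\cup D')\ge f(D')$, so $D\subseteq D'$.
    For \ref{item:Dsize}, Lemma~\ref{lemma:principal}\ref{item:above} gives $f(D)\le f(Z_{t+1})-|D\setminus Z_{t+1}|$, whereas
    \[
        f(D)\ge f(Z_{t+1}\cup A_t)\ge f(Z_{t+1})-(2t+2)|A_t|.
    \]
    Item \ref{item:Dsparse} restates the inequality $f(W\cup D)<f(D)$.
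\end{proof}

\begin{lemma}\label{lemma:K}
    Throughout stage $t$, we have $|Z_t\setminus K|\le t|A_t|$ and $g_{t-1}(Y\setminus A_t)\le g_{t-1}(Y)-|A_t|$.
\end{lemma}
\begin{proof}
    Let $q=|Z_t\setminus K|$. Comparing $K$ with $K\cup(Z_t\setminus A_t)$, and then using submodularity and Lemma~\ref{lemma:principal}\ref{item:below}, we get
    \[
        q-|A_t|\le(t-1)\big(r(K\cup Z_t)-r(K)\big)\le(t-1)\big(r(Z_t)-r(K\cap Z_t)\big)\le\frac{t-1}{t}\,q.
    \]
    This is the first inequality.
    A point added to $A_t$ lies in $K$, hence in every maximizer of $f_{t-1}$ on $Y\setminus A_t$. So each addition lowers $g_{t-1}(Y\setminus A_t)$ by at least one.
\end{proof}

\subsection{Most points stay free}
A point of $L_t$ can stop being free either before stage $t$ or during it. We bound the two possibilities separately.

\begin{lemma}\label{lemma:before}
    Each $v\in L_t$ is free at the start of stage $t$ with probability at least $1-\varepsilon$.
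\end{lemma}
\begin{proof}
    We first claim that each nonzero vector $u\in\spn Z_{t+1}$ lies in $\spn B$ at the start of stage $t$ with probability at most $\varepsilon/(t+1)$. Here $u$ need not be a point of $Y$.

    Let $s\ge t+1$ be the largest index with $u\in\spn Z_s$. Then $u\notin\spn B$ at the start of stage $s$.
    A point added in stage $i$ lies outside the flat $D\supseteq Z_{i+1}\cup A_i$, so each $A_i$ is linearly independent modulo $\spn Z_{i+1}$.
    It follows that $\spn B\cap\spn Z_s=\spn(B\cap Z_s)$ at all times. Therefore $u$ can enter $\spn B$ only during stage $s$.
    Consider a trial of that stage with $u\notin\spn B$, and suppose that $b$ and $b'$ are available points with $u\in\spn(B+b)$ and $u\in\spn(B+b')$.
    Both spans equal $\spn(B+u)$, so $b=b'$ since $B+b$ is elementary.
    Thus $u$ enters $\spn B$ in this trial with probability at most $\varepsilon/|L_s|$.
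    Summing over the trials gives $\varepsilon\rho_s/|L_s|\le\varepsilon/s$, which proves the claim.

    Now consider the start of stage $t$. We have $B\subseteq Z_{t+1}$ and $v\notin\spn Z_{t+1}$, so $B+v$ is independent.
    If $v$ is not free, then there is a point $x\in Y$ other than $v$ of the form $x=\alpha v+u$, with $\alpha\neq0$ and $u\in\spn B$.
    Such an $x$ belongs to $\cl(Z_{t+1}+v)\setminus Z_{t+1}$, which has at most $t$ elements by Lemma~\ref{lemma:principal}\ref{item:above}.
    Each $x\neq v$ in this set has a unique expression $\alpha v+u$ with $u\in\spn Z_{t+1}$, and $u\neq0$ because distinct points are not proportional.
    The lemma follows from the claim and a union bound.
\end{proof}

At a given moment of stage $t$, call an ordered pair $(v,b)$ of distinct free points of $Z_t\setminus D$ a \emph{conflict} if $B+b+v$ is not elementary in $Y$.

\begin{lemma}\label{lemma:during}
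    At every moment of stage $t$, there are at most $73(2t+2)|L_t|$ conflicts.
\end{lemma}
\begin{proof}
    Write $\kappa=2t+2$ and let $(v,b)$ be a conflict.
    Since $B+b$ is elementary, $B+b+v$ is independent. So some $x\in Y\setminus(B+b+v)$ has the form
    \[
        x=\alpha v+\beta b+u,\qquad u\in\spn B.
    \]
    Both $\alpha$ and $\beta$ are nonzero because $b$ and $v$ are free, and $x\in Z_t$ because $Z_t$ is a flat.

    Suppose that $x\in D$. Then $b\in\cl(D+v)\setminus D$, and this set has fewer than $\kappa$ elements by Lemma~\ref{lemma:D}\ref{item:Dsparse}.
    So at most $\kappa|L_t|$ conflicts arise in this way.

    Suppose instead that $x\notin D$. Let $Q$ be the image of $Z_t\setminus D$ in the projective space of $\R^{d+1}/\spn B$, so that $|Q|\le|L_t|$.
    Each nonempty subset of $Q$ is the image of a set $W\subseteq Z_t\setminus D$ of the same size. By submodularity and Lemma~\ref{lemma:D}\ref{item:Dsparse}, its rank is
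    \[
        r(W\cup B)-r(B)\ge r(W\cup D)-r(D)>|W|/\kappa.
    \]
    Hence $\arb(Q)\le\kappa$.
    The images of $v$, $b$, and $x$ are three distinct collinear points of $Q$, so $(v,b)$ maps to a special pair.
    A free point does not share its image with any other point, so distinct conflicts map to distinct ordered pairs.
    By Lemma~\ref{lemma:specialPairs}, at most $72\kappa|L_t|$ conflicts arise in this way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oneStep}]
    Fix a trial of stage $t$. We bound the expected number of points of $L_t$ that are unavailable just before it.
    We will use that $\EE|A_t|\le\varepsilon\rho_t$, and that $(2t+2)\rho_t\le4t\rho_t\le4|L_t|$ by Lemma~\ref{lemma:principal}\ref{item:size}.
    Every unavailable point of $L_t$ is of at least one of the following four kinds.
    \begin{enumerate}
        \item It lies in $D$. By Lemma~\ref{lemma:D}\ref{item:Dsize}, the expected number of these is at most $4\varepsilon|L_t|$.
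        \item It lies outside $K$. By Lemma~\ref{lemma:K}, the expected number is at most $\varepsilon|L_t|$.
        \item It was not free at the start of the stage. By Lemma~\ref{lemma:before}, the expected number is at most $\varepsilon|L_t|$.
        \item It lies outside $D$, and it stopped being free in an earlier trial of the stage.
    \end{enumerate}
    Let $v$ be of the fourth kind, and let $b$ be the point added in that earlier trial.
    Then $b\neq v$ since $B\subseteq D$. By Lemma~\ref{lemma:D}\ref{item:Dflat}, $v$ was outside $D$ just before $b$ was added, so $(v,b)$ was a conflict at that moment.
    A trial picks each point with probability $\varepsilon/|L_t|$.
    So by Lemma~\ref{lemma:during}, the expected number of points of the fourth kind is at most $73(2t+2)\varepsilon\rho_t\le292\varepsilon|L_t|$.

    Altogether, the expected number of unavailable points is at most $298\varepsilon|L_t|\le|L_t|/2$.
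    Each trial therefore adds a point with probability at least $\varepsilon/2$, and at the end of the process $\EE|A_t|\ge\rho_t/1200$ for every $t$.

    Deleting points cannot increase any $g_s$. So Lemma~\ref{lemma:K} gives
    \[
        g_{t-1}(Y\setminus B)\le g_{t-1}(Y\setminus A_t)\le g_{t-1}(Y)-|A_t|.
    \]
    Combining this with Lemma~\ref{lemma:potential}, we find that
    \[
        \EE\big[\Phi(Y)-\Phi(Y\setminus B)\big]\ge\sum_{t=1}^k2^{t-1}\,\EE|A_t|\ge\frac1{2400}\sum_{t=1}^k2^t\rho_t\ge\frac{\Phi(Y)}{9600}.
    \]
    Some outcome of the process does at least as well as the expectation.
\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Lemma~\ref{lemma:potential}, $\Phi(X)\le2^{k+2}r(X)$.
    Apply Proposition~\ref{prop:oneStep} repeatedly, starting from $X$.
    Once the number of steps exceeds $9600\ln(2^{k+2}r(X))$, the remaining set has potential less than one and is therefore empty. Thus
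    \[
        \peel(X)\le6655\,(k+2+\log_2r(X))+1\le20000\,(k+\log_2r(X)).
    \]
    Together with Theorem~\ref{thm:peelingToRank} and Proposition~\ref{prop:quadratic}, this gives the upper bounds.

    For the lower bound, let $m=W_\sigma(X)$ and let $S\subseteq X$ be nonempty.
    The restrictions of affine functions to $S$ form a space of dimension $r(S)$.
    So the restrictions to $S$ of networks of width $m$ form the image of a locally Lipschitz map $\R^{m(r(S)+1)}\rightarrow\R^S$.
    This image is all of $\R^S$, so $|S|\le m(r(S)+1)\le2m\,r(S)$. Theorem~\ref{thm:union} now gives $k\le2m$.
    When $\sigma$ is ReLU, homogeneity lets us assume that each $c_j$ is $\pm1$. Then $\R^S$ is a finite union of Lipschitz images of $\R^{m\,r(S)}$, and the same argument gives $k\le m$.
\end{proof}

\section{Conclusion}

Counting parameters on each affine subspace gives a lower bound on the width needed to fit all labelings of a data set.
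Theorem~\ref{thm:main} shows that, up to a constant factor and an additive term of order $\log (d+1)$, there is no other obstruction.
Theorem~\ref{thm:rank} gives the corresponding statement for the Jacobian rank, with no additive term.
The activation function enters the upper bounds only through Theorem~\ref{thm:peelingToRank}.
The rest is a statement in discrete geometry, namely that a real point set of arboricity $k$ and rank $r$ can be exhausted by removing $O(k+\log r)$ elementary sets.

Several questions remain open.

\begin{itemize}
    \item Is $\peel(X)=O(\arb(X))$? Our bounds leave this undecided only when $\arb(X)$ is large but much smaller than $\log r(X)$. Even there, they are within a factor of $O(\sqrt{\log r(X)})$ of the lower bound.
    \item Find the best constant in Theorem~\ref{thm:rank}. For which $\sigma$, $m$, and $X$ is $\rk_m(X)$ equal to $U_m(X)$?
    \item Our networks may have very large weights. For well-dispersed data, the size of the weights is studied in~\cite{belm}. Is there a quantitative version of arboricity that controls the weights on an arbitrary data set?
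\end{itemize}

\end{document}
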